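# Kernel functions and eigenfunctions of the van Diejen model from chains of elliptic Selberg integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atai and Noumi obtained eigenfunctions of the principal $BC_m$ van Diejen Hamiltonian as elliptic Selberg integrals of Types I and II. These require two parameter restrictions, and each further Cauchy transform adds another. We show that a suitable chain of $k$ Cauchy transforms requires only one restriction, for any $k$. This gives explicit kernel functions linking the $BC_m$ and $BC_{m-kl}$ operators for all integers $k\ge1$ and $l\le m/k$. The known Cauchy kernel is the case $k=1$. We obtain an eigenfunction under one restriction for every factorization $m=kl$, and a family under two restrictions, indexed by $m=kl+k'l'$, that contains both Atai–Noumi families. For positive parameters and $l\ge0$ the new integral transforms are injective.

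## 1. Introduction and preliminaries

### 1.1. Introduction

The van Diejen model [vD, KH] depends on two bases $p,q$, a pair coupling $t$, and external couplings $a=(a_0,\dots,a_7)$. Its principal Hamiltonian also involves a square root $\omega_a$ of $a_0\cdots a_7$, which we regard as part of $a$. With $h_a(z)=\prod_{r=0}^7\theta(a_rz)$, the operator in $m$ variables is

$$
\mathcal D_x(a)=A^0(x;a)+\sum_{i=1}^m\sum_{\varepsilon=\pm}A_i^\varepsilon(x;a)\,T_{q,x_i}^{\varepsilon},\qquad
A_i^\varepsilon=\frac{h_a(x_i^\varepsilon)}{\theta(x_i^{2\varepsilon},qx_i^{2\varepsilon})}\prod_{j\ne i}\frac{\theta(tx_i^\varepsilon x_j^\pm)}{\theta(x_i^\varepsilon x_j^\pm)},\tag{1.1}
$$

$$
A^0=\frac1{2\theta(t,t/q)}\Bigl(\sum_{q\zeta^2=1}+\frac{\omega_at^m}{pq^2}\sum_{q\zeta^2=p}\Bigr)h_a(\zeta)\prod_{j=1}^m\frac{\theta(t\zeta x_j^\pm)}{\theta(\zeta x_j^\pm)}.\tag{1.2}
$$

This is the normalization of [AN]; Section 1.2 explains the notation. For $m=0$ the operator is a number, which we call $\Lambda(a)$. Throughout, $s=pq/t$, and we fix square roots $c^2=s$ and $\rho^2=pq$. The Cauchy kernel and the Selberg density are

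$$
\Phi(x,y)=\prod_{i,j}\Gamma(cx_i^\pm y_j^\pm),\qquad
\Delta(y)=\prod_i\frac1{\Gamma(y_i^{\pm2})}\prod_{i<j}\frac{\Gamma(ty_i^\pm y_j^\pm)}{\Gamma(y_i^\pm y_j^\pm)}.
$$

When $\omega_a=pq\,t^{1+n-m}$, the kernel $\Phi$ intertwines van Diejen operators in $m$ and $n$ variables [Ru, KNS]. Atai and Noumi combined this with gauge transformations and found two families of integral eigenfunctions, each under two restrictions [AN, Theorems 1.1 and 1.2]. They asked what iteration of their transformations can produce, and identified the accumulation of balancing conditions as the main obstacle [AN, Section 7].

We remove this obstacle for chains in which the numbers of variables form an arithmetic progression. For integers $k\ge1$ and $l$, consider the single condition

$$
\omega_a=p^2q^2\,s^{-k}t^{-l}.\tag{1.3}
$$

For $k=1$ and $l=m-n$ it is the known one. Define $a^{[k]}$ by

$$
a^{[k]}_r=\frac{pq}{c^ka_r},\qquad \omega_{a^{[k]}}=\frac{p^4q^4s^{-2k}}{\omega_a}.
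$$

Our main result, Theorem 2.2, gives an explicit kernel $\Phi_k$ that intertwines $\mathcal D_x(a)$ in $m$ variables and $\mathcal D_y(a^{[k]})$ in $m-kl$ variables under (1.3) alone. We first state two consequences. Put

$$
M_j(w;x)=\prod_i\Gamma(\rho c^{-j}w^\pm x_i^\pm)\qquad(j\in\mathbb Z).
$$

**Theorem 1.1.** *Let $m=kl$ with $k,l\ge1$. Let $z^{(0)}=x$, and let $z^{(j)}$ consist of $(k-j)l$ variables. For $|c|<1$, $\|x\|<|c|^{-1}$, $v\in\mathbb C^*$ and $|\rho|$ sufficiently small, set*

$$
\Psi_{k,l}(x)=\frac1{M_{k-1}(vc^{k+1};x)}\int\prod_{j=1}^{k-1}\Phi(z^{(j-1)},z^{(j)})\,M_2(vc^{3j};z^{(j)})\,\Delta(z^{(j)})\,dz^{(j)}.
$$

*This function is independent of $v$ and is not identically zero. It continues meromorphically to all $x$, $c$ and $0<|p|,|q|<1$. For every $a$ satisfying (1.3),*

$$
\mathcal D_x(a)\Psi_{k,l}=\Lambda(a^{[k]})\,\Psi_{k,l}.
$$

*The same function satisfies the equation with $p$ and $q$ interchanged.*

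For $K\subseteq\{0,\dots,7\}$ of even cardinality, let $a_K$ be obtained from $a$ by replacing $a_r$ with $pq/a_r$ for $r\in K$. Set

$$
\omega_{a_K}=\omega_a\prod_{r\in K}\frac{\rho}{a_r},\qquad \Delta_K(y;b)=\Delta(y)\prod_i\prod_{r\notin K}\Gamma(b_ry_i^\pm).
$$

**Theorem 1.2.** *Let $k,k',l'\ge1$ and $l\in\mathbb Z$, with $n=k'l'$ and $m=kl+k'l'\ge1$. Let $|K|=8-2d$ and $b=a^{[k]}$. Suppose that (1.3) holds and that*

$$
\prod_{r\notin K}b_r=(pq)^d\,s^{-k-k'}\,t^{l-l'}.\tag{1.4}
$$

*If $|c|<|q|$, $|\rho|<|c|^{\max(k,k')}$ and $|b_r|<1$ for $r\notin K$, then*

$$
\psi(x)=\int_{\mathbb T^n}\Phi_k(x,y)\,\Psi_{k',l'}(y)\,\Delta_K(y;b)\,dy
$$

*satisfies $\mathcal D_x(a)\psi=\Lambda\bigl((b_K)^{[k']}\bigr)\psi$ for $\|x\|<|q/c|$. If $\rho,q,c$ and the $b_r$ with $r\notin K$ are positive, then $\psi>0$ on $\mathbb T^m$.*

(Both theorems are proved in Section 4.4. The continuation of $\psi$ to other parameters is treated in Section 5.)

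The Type II integrals of [AN] are the case $k=k'=1$ of Theorem 1.2, and the Type I integrals are the case $k=l'=1$. Moreover, their Type II integral with $|K|=6$ and $m=2n$ is a gauge factor times $\Psi_{2,n}$. Theorem 1.1 shows that, once this factor is removed, one of its two restrictions can be dropped.

The proof rests on two observations. First, the chain contains an auxiliary parameter $w$, and its value does not depend on $w$. Second, for fixed $\omega_a$ the operator is linear in $h_a$. Iterating the known transforms proves the kernel identity when two of the $a_r$ are tied to $w$. As $w$ varies, the corresponding $h_a$ span the whole eight-dimensional space of theta functions, so the extra constraints disappear.

### 1.2. Notation and preliminaries

We assume $0<|p|,|q|<1$ and $\theta(t,t/q)\neq0$. The independent parameters are $\rho,q,c$. We write

$$
\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad \Gamma(z)=\frac{(pq/z;p,q)_\infty}{(z;p,q)_\infty}.
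$$

Several arguments, or the symbol $\pm$ in an exponent, denote a product. We use

$$
\theta(p/z)=\theta(z),\quad \theta(pz)=-z^{-1}\theta(z),\quad \Gamma(qz)=\theta(z;p)\Gamma(z),\quad \Gamma(pz)=\theta(z;q)\Gamma(z),\quad \Gamma(z)\Gamma(pq/z)=1.
$$

The function $\Gamma(z)$ is holomorphic for $0<|z|<1$, and $\Delta$ is holomorphic near the unit torus when $|t|<1$.

All integrals are over unit tori $\mathbb T^N$, with normalized Haar measure $dz$. We put $\|x\|=\max_i\max(|x_i|,|x_i|^{-1})$, with $\|x\|=1$ if there are no variables. A function is called *symmetric* if it is invariant under permutations and inversions of its variables.

### 1.3. Plan of the paper

Section 2 states the kernel identity and the integral transform, and compares them with earlier work. Section 3 collects the properties of the operator that we need. The proofs are in Section 4, except for meromorphic continuation, which is in Section 5. Section 6 describes the results in terms of $E_8$, and Section 7 lists what remains open. Appendix A states the two integral identities taken from the literature.

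## 2. Main results

Fix $l\in\mathbb Z$. In a kernel $\Phi_j(x,y)$, the set $x$ has $jl$ more variables than $y$. Assume

$$
|c|<1,\qquad |\rho|<|c|^k,\tag{2.1}
$$

which implies $|t|<1$. Starting from $\Phi_1=\Phi$, define

$$
(\Phi_i*_w\Phi_j)(x,y)=M_{-j}(w;x)\,M_{-i}(w;y)\int\Phi_i(x,z)\,M_{i+j}(w;z)\,\Phi_j(z,y)\,\Delta(z)\,dz,\tag{2.2}
$$

and set $\Phi_k=\Phi_1*_1\Phi_{k-1}$.

**Proposition 2.1.** *Let $x$ have $m\ge0$ variables and $y$ have $n=m-kl\ge0$ variables, and assume (2.1).*

1. *$\Phi_k$ is symmetric in $x$ and in $y$, and is holomorphic for $\|x\|\|y\|<|c|^{-1}$. For $\rho,q,c>0$ it is positive on $\mathbb T^m\times\mathbb T^n$.*
2. *If $i,j\ge1$, $i+j=k$ and $\|w\|<|c^k/\rho|$, then $\Phi_i*_w\Phi_j=\Phi_k$.*
3. *Let $z^{(0)}=x$ and $z^{(k)}=y$, and let $z^{(j)}$ have $m-jl$ variables. If $\|vc^{2j-1}\|<|c^j/\rho|$ for $2\le j\le k$, then*
$$
\Phi_k(x,y)=\frac{\displaystyle\int\prod_{j=1}^k\Phi(z^{(j-1)},z^{(j)})\prod_{j=1}^{k-1}M_2(vc^{3j};z^{(j)})\,\Delta(z^{(j)})\,dz^{(j)}}{M_{k-1}(vc^{k+1};x)\,M_{k-1}(vc^{2k-1};y)}.\tag{2.3}
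$$
4. *$\Phi_k$ continues meromorphically to all $x,y,c$ and $0<|p|,|q|<1$.*

(Parts 1–3 are proved in Section 4.1, and part 4 in Section 5.)

**Theorem 2.2.** *Let $k\ge1$ and $l\in\mathbb Z$, with $m\ge0$ and $n=m-kl\ge0$. If $a$ satisfies (1.3), then*

$$
\mathcal D_x(a)\,\Phi_k(x,y)=\mathcal D_y(a^{[k]})\,\Phi_k(x,y)\tag{2.4}
$$

*as meromorphic functions of the variables and parameters. The identity with $p$ and $q$ interchanged holds for the same kernel.*

(The proof is in Section 4.2.)

**Theorem 2.3.** *In the setting of Theorem 2.2, let $b=a^{[k]}$ and let $|K|$ be even. Assume $|c|<|q|$, $|\rho|<|c|^k$, and $|b_r|<1$ for $r\notin K$. Suppose that $\varphi$ is holomorphic near $\|y\|\le|q|^{-1}$ and that $\mathcal D_y(b_K)\varphi=E\varphi$. Then*

$$
\psi(x)=\int_{\mathbb T^n}\Phi_k(x,y)\,\varphi(y)\,\Delta_K(y;b)\,dy
$$

*is holomorphic for $\|x\|<|c|^{-1}$ and satisfies $\mathcal D_x(a)\psi=E\psi$ for $\|x\|<|q/c|$. If $l\ge0$ and $\rho,q,c>0$, the map $\varphi\mapsto\psi$ is injective on symmetric functions.*

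(The proof is in Section 4.3.)

At special parameters, injectivity gives infinitely many explicit eigenfunctions for every odd $m\ge3$.

**Corollary 2.4.** *Let $m=2k+1$, $0<c<q<1$ and $\rho=c^{k+2}$, so that $t=(pq)^{(k+1)/(k+2)}$. Let $a=c^{-k}(\pm1,\pm p^{1/2},\pm q^{1/2},\pm\rho)$, with $\omega_a=s^{2-k}$. For every integer $j\ge0$,*

$$
\psi_j(x)=\int_{\mathbb T}\Phi_k(x,y)\,\frac{y^j+y^{-j}}{\Gamma(y^{\pm2})}\,dy
$$

*is a nonzero eigenfunction of $\mathcal D_x(a)$ with eigenvalue $q^j+q^{-j}$.*

(The proof is in Section 4.4.)

### 2.1. Previously known results

Two boundary cases of Theorem 2.2 are known.

The case $k=1$ is due to Ruijsenaars [Ru] for $m=n$, and to Komori, Noumi and Shiraishi [KNS] in general. The corresponding case of the eigenvalue equation in Theorem 2.3 is [AN, Theorem 2.1].

The case $l=0$ belongs to Rains's theory. There $\Phi_k$ is, up to a constant, his interpolation kernel with parameter $c^k$ [Ra2]. The associated Fourier transform preserves the van Diejen Hamiltonian, up to an additive constant and a change of parameters [Ra2, Ra3]. That kernel has two sets of variables of equal size, and our product (2.2) is modelled on its braid relation.

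Chains of Selberg densities joined by Cauchy kernels also occur in the $A_n$ Selberg integrals of Albion, Rains and Warnaar [ARW], with different vertex weights and with evaluation as the aim. The form of (1.3) was suggested by the aspherical hyperplanes of rational Cherednik algebras, which are indexed by rectangular partitions [DG].

To our knowledge, Theorem 2.2 is new for $k\ge2$ and $l\ne0$. For $k,l\ge2$, a generic point of (1.3) satisfies none of the balancing conditions in [AN, Section 2 and Appendix C].

## 3. Properties and symmetries of the van Diejen operator

The first two lemmas are known. We indicate how to check them with our choice of square roots.

**Lemma 3.1** ([AN, Lemma 2.2]). *Let $|K|$ be even and $U_K(x;a)=\prod_i\prod_{r\in K}\Gamma(a_rx_i^\pm)^{-1}$. Then $A^0(x;a_K)=A^0(x;a)$ and*

$$
\mathcal D_x(a)\circ U_K(x;a)=U_K(x;a)\circ\mathcal D_x(a_K).
$$

For the shift terms this is the difference equation of $\Gamma$. For $A^0$, the ratio $\theta(pq\zeta/a_r)/\theta(a_r\zeta)$ equals $1$ if $q\zeta^2=1$, and equals $-a_r\zeta/p$ if $q\zeta^2=p$. In the second case the product over $r\in K$ is $\omega_a/\omega_{a_K}$.

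**Lemma 3.2** ([KNS, Theorem 2.3], [AN, Lemma 2.3]). *If $m,n\ge0$ and $\omega_a=pq\,t^{1+n-m}$, then $\mathcal D_x(a)\Phi=\mathcal D_y(a^{[1]})\Phi$.*

Indeed, under this condition the function

$$
G(z)=\frac{h_a(z)}{\theta(qz^2,tz^2)}\prod_{i=1}^m\frac{\theta(tzx_i^\pm)}{\theta(zx_i^\pm)}\prod_{j=1}^n\frac{\theta(czy_j^\pm)}{\theta(cy_j^\pm/qz)}
$$

is invariant under $z\to pz$, so the residues of $G(z)\,dz/z$ sum to zero. The residues at $z=x_i^{\pm1}$ and $qz^2\in\{1,p\}$ sum to $-\theta(t)(p;p)_\infty^{-2}\,\Phi^{-1}\mathcal D_x(a)\Phi$. Those at $z=cy_j^{\pm1}/q$ and $tz^2\in\{1,p\}$ sum to $\theta(t)(p;p)_\infty^{-2}\,\Phi^{-1}\mathcal D_y(a^{[1]})\Phi$.

Let $\Theta_\omega$ be the space of holomorphic functions on $\mathbb C^*$ with $h(pz)=\omega^{-2}z^{-8}h(z)$.

**Lemma 3.3.** *Fix $\omega,u\in\mathbb C^*$, and consider parameters with $\omega_a=\omega$.*

1. *The operators $\mathcal D_x(a)$ and $\mathcal D_y(a^{[k]})$ are the values at $h_a$ of linear maps defined on $\Theta_\omega$.*
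2. *The functions $h_a$ with $(a_6,a_7)=(uw,u/w)$ and $|w|=1$ span $\Theta_\omega$.*

*Proof.* Part 1 follows from (1.1), (1.2) and the identity $h_{a^{[k]}}(z)=h_a(c^k/qz)$.

For part 2, recall that the holomorphic solutions of $h(pz)=\kappa^{-1}(-z)^{-j}h(z)$, $j\ge1$, form a space of dimension $j$. Each nonzero solution is a multiple of $\theta(u_1z,\dots,u_jz)$ with $u_1\cdots u_j=\kappa$. Hence, for fixed $w$, the $h_a$ span the six-dimensional subspace of functions divisible by $\theta(uw^\pm z)$. Choose $w,w'$ so that the two divisors have no common zero. The two subspaces then meet in dimension four, so their sum has dimension $8=\dim\Theta_\omega$. ∎

The next lemma is the formal self-adjointness of [AN, Section 3.3], combined with Lemma 3.1. We need it with no bound on the $b_r$ with $r\in K$.

**Lemma 3.4.** *Assume $|p|<|q|$, $|t|<1$, $|K|$ even, and $|b_r|<1$ for $r\notin K$. If $f,g$ are holomorphic near $\|y\|\le|q|^{-1}$, then*

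$$
\int(\mathcal D_y(b)f)\,g\,\Delta_K(y;b)\,dy=\int f\,(\mathcal D_y(b_K)g)\,\Delta_K(y;b)\,dy.
$$

*Proof.* The zeroth order terms agree by Lemma 3.1. They have no poles on the torus, because $|p|<|q|<1$.

Fix $y_2,\dots,y_n$ on the unit circle, and put $R=\Delta_K(y;b)A_1^+(y;b)$. Up to a factor independent of $y_1$, it equals

$$
\frac{\theta(qy_1^2;q)}{\theta(qy_1^2;p)}\prod_{r\in K}\theta(b_ry_1)\prod_{r\notin K}\Gamma(qb_ry_1,b_r/y_1)\prod_{j\ge2}\Gamma(qty_1y_j^\pm,ty_j^\pm/y_1)\,\theta(qy_1y_j^\pm;q).
$$

This is holomorphic for $1\le|y_1|\le|q|^{-1}$. Indeed, all arguments of $\Gamma$ have modulus less than one, and the only zeros of the denominator are at $qy_1^2=1$, where they cancel. The same expression shows that

$$
R=T_{q,y_1}\bigl(\Delta_K(y;b)\,A_1^-(y;b_K)\bigr).
$$

Move the contour to $|y_1|=|q|^{-1}$ and substitute $y_1\to y_1/q$. This gives

$$
\int R\,(T_{q,y_1}f)\,g\,dy=\int f\,A_1^-(y;b_K)\,(T_{q,y_1}^{-1}g)\,\Delta_K(y;b)\,dy.
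$$

The other shift terms follow by permuting and inverting the variables. ∎

## 4. Proofs of main results

### 4.1. Proof of Proposition 2.1, parts 1–3

*Part 1.* Let $i+j=k$, $\|x\|,\|y\|<|c|^{-1}$ and $\|w\|<|c^k/\rho|$. For $z$ on the torus, the arguments of the gamma functions in the three $M$-factors of (2.2) have modulus less than one. By induction on $k$, the product $\Phi_i*_w\Phi_j$ is holomorphic on this domain and symmetric in $x$ and in $y$.

Now take $\rho,q,c>0$, $w=1$, and all variables on the torus. The gamma factors occur in complex conjugate pairs. The $M$-factors and $\Phi$ do not vanish, and $\Delta>0$ almost everywhere. Hence $\Phi_k>0$.

*Part 2.* We suppress the second argument of $M_j$. Put $g(u)=\prod_i\Gamma(\rho ux_i^\pm)$. The reflection formula gives $g(1/u)=1/g(u)$, so $M_j(w)=g(wc^{-j})/g(wc^j)$. Therefore

$$
M_j(1/w)=M_j(w),\qquad M_{-j}(w)=M_j(w)^{-1},\qquad M_{i+j}(w)=M_i(wc^{-j})\,M_j(wc^i).\tag{4.1}
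$$

We use induction on $k$. By analyticity in $\rho$, $x$, $y$ and $w$, we may assume that $|\rho|<|c|^{k+1}$ and that $x,y$ lie on tori. Put

$$
f_i(w)=(\Phi_i*_w\Phi_{k-i})(x,y)\qquad(1\le i\le k-1).
$$

These functions are holomorphic near $|c|\le|w|\le|c|^{-1}$, and $f_i(1/w)=f_i(w)$.

Let $k=2$. If $z$ has $N$ variables, then $X=(x,y)$ has $2N$ variables. For $|w|=|\tilde w|=1$, apply (A.1) with

$$
(t_0,t_1,t_2,t_3)=(\rho c^{-2}w,\ \rho c^{-2}/w,\ \rho\tilde w,\ \rho/\tilde w).
$$

Its hypotheses hold because $|\rho|<|c|^2$. Since $t_2t_3=pq=(t/t_0)(t/t_1)$, one pair of parameters cancels on each side. The prefactor is $M_1(w;X)/M_1(\tilde w;X)$. Thus (A.1) says that $f_1(w)=f_1(\tilde w)$.

Let $k\ge3$, and write $k=i+1+h$ with $i,h\ge1$. For $|w|=1$ we claim that

$$
(\Phi_i*_{wc^{h+1}}\Phi_1)*_w\Phi_h=\Phi_i*_{wc}(\Phi_1*_{wc^{-i}}\Phi_h).\tag{4.2}
$$

All four products lie within their ranges of holomorphy, since $|\rho|<|c|^{k+1}$. Each side is an integral of $\Phi_i(x,z)\Phi(z,z')\Phi_h(z',y)\Delta(z)\Delta(z')$ times $M$-factors. The $M$-factors in $x,z,z',y$ agree, respectively, by these instances of (4.1):

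$$
\begin{aligned}
M_h(w)\,M_1(wc^{h+1})&=M_{h+1}(wc), & M_h(wc^{-i})\,M_{i+1}(wc^{h+1})&=M_k(wc),\\
M_{h+1}(wc^{-i})\,M_i(wc^{h+1})&=M_k(w), & M_1(wc^{-i})\,M_i(wc)&=M_{i+1}(w).
\end{aligned}
$$

So (4.2) follows from Fubini's theorem.

By induction, the inner products in (4.2) are $\Phi_{i+1}$ and $\Phi_{h+1}$. Hence $f_{i+1}(w)=f_i(cw)$ for $1\le i\le k-2$ and $|w|=1$. In particular,

$$
f_1(cw)=f_2(w)=f_2(1/w)=f_1(c/w)=f_1(w/c).
$$

Comparing Laurent coefficients shows that $f_1$ is constant. Consequently all the $f_i$ equal $f_1(1)=\Phi_k(x,y)$.

*Part 3.* The case $k=1$ is immediate, as $M_0=1$. For $k\ge2$, insert (2.3) for $k-1$ into $\Phi_k=\Phi_{k-1}*_{vc^{2k-1}}\Phi_1$. The factors in $x$ and in $z^{(k-1)}$ combine by (4.1):

$$
M_{k-2}(vc^k)\,M_1(vc^{2k-1})=M_{k-1}(vc^{k+1}),\qquad \frac{M_k(vc^{2k-1})}{M_{k-2}(vc^{2k-3})}=M_2(vc^{3k-3}).
$$

This gives (2.3). ∎

### 4.2. Proof of Theorem 2.2

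We use induction on $k$. The case $k=1$ is Lemma 3.2, so let $k\ge2$. By Proposition 2.1(4), it suffices to treat $|c|<|q|$ and $|\rho|<|c|^k$, with $x,y$ generic points of the tori. In this range $|p|<|q|$ and $|t|<1$. Put $b=a^{[k]}$.

*Step 1: special couplings.* Fix $|w|=1$ and let $J=\{6,7\}$. Suppose that, in addition to (1.3),

$$
(a_6,a_7)=(\rho c^{1-k}w,\ \rho c^{1-k}/w).\tag{4.3}
$$

Then $U_J(x;a)=M_{1-k}(w;x)$ and $U_J(y;b)=M_{-1}(w;y)$. Put $e=(a_J)^{[1]}$. The parameter vectors that we need are listed below. The order of the last two entries is immaterial.

| vector | entries $0\le r\le5$ | entries $6,7$ | $\omega/(p^2q^2)$ |
|---|---|---|---|
| $a_J$ | $a_r$ | $\rho c^{k-1}w^{\pm1}$ | $s^{-1}t^{-l}$ |
| $e$ | $pq/(ca_r)$ | $\rho c^{-k}w^{\pm1}$ | $s^{-1}t^{l}$ |
| $e_{J^c}$ | $ca_r$ | $\rho c^{-k}w^{\pm1}$ | $s^{1-k}t^{-l}$ |
| $b_J$ | $pq/(c^ka_r)$ | $\rho c\,w^{\pm1}$ | $s^{1-k}t^{l}$ |

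The third value of $\omega$ comes from $\omega_{e_{J^c}}=(pq)^3e_6e_7/\omega_e$. The table shows that:

- $a_J$ satisfies (1.3) for $(1,l)$;
- $e_{J^c}$ satisfies (1.3) for $(k-1,l)$;
- $(e_{J^c})^{[k-1]}=b_J$, up to the order of the last two entries.

We also have $\Delta_{J^c}(z;e)=M_k(w;z)\Delta(z)$. Hence Proposition 2.1(2) gives

$$
\Phi_k=U_J(x;a)\,U_J(y;b)\,I,\qquad I(x,y)=\int\Phi(x,z)\,\Phi_{k-1}(z,y)\,\Delta_{J^c}(z;e)\,dz.
$$

Since $|c|<|q|$, this representation remains valid after a $q$-shift of any $x_i$ or $y_j$. For the same reason, both kernels in the integrand are holomorphic in $z$ near $\|z\|\le|q|^{-1}$. Also $|e_6|=|e_7|=|\rho c^{-k}|<1$. We may therefore apply Lemma 3.2, Lemma 3.4 and the induction hypothesis in turn:

$$
\begin{aligned}
\mathcal D_x(a_J)I&=\int\bigl(\mathcal D_z(e)\Phi(x,z)\bigr)\,\Phi_{k-1}(z,y)\,\Delta_{J^c}(z;e)\,dz\\
&=\int\Phi(x,z)\,\bigl(\mathcal D_z(e_{J^c})\Phi_{k-1}(z,y)\bigr)\,\Delta_{J^c}(z;e)\,dz=\mathcal D_y(b_J)I.
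\end{aligned}
$$

By Lemma 3.1, this is (2.4) for all $a$ satisfying (1.3) and (4.3).

*Step 2: all couplings.* Let $\omega=p^2q^2s^{-k}t^{-l}$. The kernel $\Phi_k$ depends neither on $a$ nor on $w$. By Lemma 3.3(1), the expression

$$
\bigl(\mathcal D_x(a)-\mathcal D_y(a^{[k]})\bigr)\Phi_k
$$

is the value at $h_a$ of a linear map on $\Theta_\omega$. By Step 1 and Lemma 3.3(2), this map vanishes on a spanning set, so it is zero. This proves (2.4).

Finally, the kernel, the condition (1.3) and the map $a\mapsto a^{[k]}$ are invariant under $p\leftrightarrow q$. This gives the second identity. ∎

### 4.3. Proof of Theorem 2.3

Holomorphy follows from Proposition 2.1(1). For $\|x\|<|q/c|$ we may apply $\mathcal D_x(a)$ under the integral sign, and $\Phi_k(x,\cdot)$ is holomorphic near $\|y\|\le|q|^{-1}$. Theorem 2.2 and Lemma 3.4 give

$$
\mathcal D_x(a)\psi=\int(\mathcal D_y(b)\Phi_k)\,\varphi\,\Delta_K\,dy=\int\Phi_k\,(\mathcal D_y(b_K)\varphi)\,\Delta_K\,dy=E\psi.
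$$

Now let $l\ge0$ and $\rho,q,c>0$. Since $\Delta_K\neq0$ almost everywhere, injectivity follows from this claim: *if $f$ is continuous and symmetric on $\mathbb T^n$, and $\int\Phi_k(x,y)f(y)\,dy=0$ for all $x\in\mathbb T^m$, then $f=0$.*

First let $k=1$. Setting $x_{n+1}=\dots=x_m=1$ only multiplies $f$ by a positive symmetric function, so we may assume $m=n$. With $P_r(x)=\sum_i(x_i^r+x_i^{-r})$, the standard series for $\log\Gamma$ gives

$$
\Phi(x,y)=\exp\sum_{r\ge1}\frac{c^r-(pq/c)^r}{r(1-p^r)(1-q^r)}\,P_r(x)P_r(y).
$$

The coefficients are positive, because $pq<c^2$. Thus $\Phi=\sum_\lambda\kappa_\lambda P_\lambda(x)P_\lambda(y)$ uniformly on the torus, where $P_\lambda=\prod_iP_{\lambda_i}$ and every $\kappa_\lambda$ is positive. It follows that

$$
0=\iint\overline{f(x)}\,\Phi(x,y)\,f(y)\,dx\,dy=\sum_\lambda\kappa_\lambda\Bigl|\int P_\lambda f\,dy\Bigr|^2.
$$

The $P_\lambda$ span the symmetric Laurent polynomials, which are dense among continuous symmetric functions. Hence $f=0$.

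For $k\ge2$, formula (2.2) gives

$$
\int\Phi_kf\,dy=M_{1-k}(1;x)\int\Phi(x,z)\,M_k(1;z)\,\Delta(z)\,g(z)\,dz,\qquad g(z)=\int\Phi_{k-1}(z,y)\,M_{-1}(1;y)\,f(y)\,dy.
$$

Here $z$ has $m-l\le m$ variables. The case $k=1$ yields $g=0$, and induction then yields $f=0$. ∎

### 4.4. The explicit eigenfunctions

*Proof of Theorem 1.1.* By (2.3), $\Psi_{k,l}$ is $\Phi_k$ with $n=0$. All the assertions follow from Proposition 2.1 and Theorem 2.2. ∎

*Proof of Theorem 1.2.* From $\omega_b=p^2q^2s^{-k}t^l$ and (1.4) we get

$$
\omega_{b_K}=(pq)^{4-d}\,\omega_b^{-1}\prod_{r\notin K}b_r=p^2q^2s^{-k'}t^{-l'}.
$$

So $\Psi_{k',l'}$ is an eigenfunction of $\mathcal D_y(b_K)$, by Theorem 1.1. It is holomorphic for $\|y\|<|c|^{-1}$, and Theorem 2.3 applies. For positive parameters the integrand is positive almost everywhere. ∎

We now recover the integrals of [AN]. Clearly $\Psi_{1,n}=1$. We also claim that $\Psi_{n,1}$ is a constant multiple of

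$$
V(x)=\prod_{i<j}\Gamma(sx_i^\pm x_j^\pm)=\prod_{i<j}\Gamma(tx_i^\pm x_j^\pm)^{-1}.
$$

Assume this for $n-1$. Then the integral in $\Phi_1*_w\Phi_{n-1}$ is (A.2), with $N=n-1$ and parameters $cx_i^{\pm1}$, $\rho c^{-n}w^{\pm1}$. Its value is a constant times $V(x)M_{n-1}(w;x)$, which proves the claim.

Next, (1.3) and (1.4) give

$$
\prod_{r\in K}a_r=(pq)^{4-d}s^{k(d-3)-k'}t^{-l-l'}.
$$

For $k=k'=1$ this equals $t^{|K|/2-m}$. For $k=l'=1$ it equals $(pq)^{1-n}t^{2n-m+|K|/2-2}$. Together with (1.3), these are the restrictions in Theorems 1.1 and 1.2 of [AN], with their sign $\varepsilon=+$.

*Proof of Corollary 2.4.* Condition (1.3) holds with $l=2$, so $n=1$. For $K=\{0,\dots,7\}$ we have $b_K=(\pm1,\pm p^{1/2},\pm q^{1/2},\pm\rho)$, and hence $h_{b_K}(z)=\theta(z^2,qz^2)$. Therefore $\mathcal D_y(b_K)=T_{q,y}+T_{q,y}^{-1}$; this is the free case recalled in [AN]. Apply Theorem 2.3 to $\varphi=y^j+y^{-j}$. ∎

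## 5. Domain of holomorphy

Meromorphic continuation of such integrals is a general principle due to Rains [Ra1, Section 10]. We include a short proof of the version we use.

**Lemma 5.1.** *Let $P$ be a connected complex manifold, and let $p,q$ be holomorphic maps from $P$ to the unit disc. Let $H$ be holomorphic on $(\mathbb C^*)^N\times P$. Take finitely many $\gamma_\nu\in\mathbb Z^N$ and holomorphic functions $u_\nu$ on $P$. If the set where all $|u_\nu|<1$ is nonempty, then*

$$
\int_{\mathbb T^N}\frac{H(z,\lambda)}{\prod_\nu(u_\nu z^{\gamma_\nu};p,q)_\infty}\,dz
$$

*extends from that set to a meromorphic function of $\lambda\in P$.*

*Proof.* First treat the $u_\nu$ as independent variables. Fix $R>1$ and $\delta<1$, and consider $|u_\nu|<R$ and $|p|,|q|<\delta$.

Call a subset $S$ of $\{\gamma_\nu\}$ *acute* if it admits no nontrivial relation with nonnegative integer coefficients. An acute set lies in an open half-space. Hence there is $r_S\in\mathbb R_{>0}^N$ with $r_S^\gamma<1/R$ for all $\gamma\in S$. There are finitely many such $S$. So all but finitely many factors $1-u_\nu p^iq^jz^{\gamma_\nu}$ are free of zeros on all the tori $|z|=r_S^\tau$, $0\le\tau\le1$. Absorb these factors into $H$.

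Write the remaining factors as $1-d_\kappa z^{\gamma_\kappa}$. Suppose that $\sum n_\kappa\gamma_\kappa=0$ is a nontrivial relation with integers $n_\kappa\ge0$. Then

$$
1-\prod_\kappa d_\kappa^{n_\kappa}=1-\prod_\kappa(d_\kappa z^{\gamma_\kappa})^{n_\kappa}
$$

lies in the ideal generated by those factors. Multiplying the integral by this quantity gives a sum of integrals with fewer factors in the denominator. After finitely many steps, the exponents in each denominator form an acute set $S$.

While all $|u_\nu|<1$, each such integral can be moved to $|z|=r_S$ without crossing a pole. On that torus it is holomorphic for $|u_\nu|<R$. Since $R$ and $\delta$ are arbitrary, this gives the continuation. The multipliers $1-\prod d_\kappa^{n_\kappa}$ are nonzero when all $|u_\nu|<1$, so we may substitute $u_\nu=u_\nu(\lambda)$. ∎

*Proof of Proposition 2.1(4).* Unfold the recursion $\Phi_k=\Phi_1*_1\Phi_{k-1}$ into a single torus integral. The factors $1/\Gamma(z_i^{\pm2})$ and $1/\Gamma(z_i^\pm z_j^\pm)$ are holomorphic. Every other factor in the integrand has the form $\Gamma(uz^\gamma)$, where $u$ is a monomial in $\rho,c,x,y$. Under (2.1), with $x,y$ on tori, all $|u|<1$. Lemma 5.1 applies. ∎

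The lemma also applies to $\psi$ in Theorem 1.2. Suppose that $|K|\in\{2,4,6\}$ and $l'-l<d$. The right side of (1.4) equals $s^{d-k-k'}t^{d+l-l'}$, which tends to zero as $\rho\to0$ with $q,c$ fixed. Hence the domain in Theorem 1.2 is nonempty, and it contains positive parameters.

Conditions (1.3) and (1.4) can be solved for one $b_r$ with $r\in K$ and one with $r\notin K$, so they define a connected manifold. Thus $\psi$ extends to a nonzero meromorphic eigenfunction on this whole manifold. Being invariant under $p\leftrightarrow q$, it is an eigenfunction of both operators of the modular pair.

## 6. The $E_8$ root system

As in [AN, Section 6], put $\mu=a/\rho$ and $\phi=(\tfrac12,\dots,\tfrac12)$. The 128 half-integral roots of $E_8$ are $\alpha=\phi-\sum_{r\in K}\epsilon_r$ with $|K|$ even. The corresponding character is $\mu^\alpha=\omega_{a_K}/(p^2q^2)$.

**Corollary 6.1.** *Suppose that $\mu^\alpha=s^{-k}t^{-l}$, with $k\ge1$ and $n=m-kl\ge0$. Put $b=(a_K)^{[k]}$. Then*

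$$
\mathcal K(x,y)=U_K(x;a)\,\Phi_k(x,y)\,U_{K^c}(y;b)^{-1}
$$

*satisfies $\mathcal D_x(a)\mathcal K=\mathcal D_y(b_{K^c})\mathcal K$, and $b_{K^c}=s^{k\alpha}a$.*

*Proof.* Combine Theorem 2.2 with Lemma 3.1. The entries of $b_{K^c}$ are $c^{-k}a_r$ for $r\in K$ and $c^ka_r$ for $r\notin K$. ∎

Since $-\alpha$ is also a half-integral root, negative $k$ is covered as well. So each resonance $\mu^\alpha=s^{-k}t^{-l}$ with $k\neq0$ and $kl\le m$ gives a correspondence

$$
(m,\mu)\longleftrightarrow(m-kl,\ s^{k\alpha}\mu).
$$

For $l=0$ this is the reflection in $\alpha$. The reflections realized in [AN, Theorem 6.1] are the case $(k,l)=(1,0)$.

## 7. Conclusions and outlook

The Cauchy balancing condition is the first member of the two-parameter family (1.3), and each member with $kl\le m$ has an explicit kernel function. The Type I and Type II eigenfunctions of [AN] are boundary cases of a family indexed by two rectangles.

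Our results concern the principal Hamiltonian and its modular partner. We have not treated the higher commuting operators. At least one parameter restriction remains, and we make no claim of completeness.

The identity $\Psi_{n,1}\propto V$ suggests that $\Psi_{k,l}$ is proportional to $V$ times the function $\Psi_{l,k}$ with $t$ and $s$ interchanged. We have not proved this in general.

## Appendix A. Two integral identities

**The equal-dimension case of van de Bult's transformation** [vdB, Theorem 3.1]. Let $X$ have $2N$ variables, with $\|X\|<|c|^{-1}$. Let $t_0t_1t_2t_3=t^2$, with $|t|<|t_r|<1$. Then

$$
\int_{\mathbb T^N}\Phi(X,z)\prod_{i,r}\Gamma(t_rz_i^\pm)\,\Delta(z)\,dz=\prod_{j,r}\Gamma(ct_rX_j^\pm)\int_{\mathbb T^N}\Phi(X,z)\prod_{i,r}\Gamma(tt_r^{-1}z_i^\pm)\,\Delta(z)\,dz.\tag{A.1}
$$

We use only the case $t_2t_3=pq$, which also follows from the braid relation of [Ra2].

**The Type I evaluation** [Ra1, Corollary 3.2]. If $u_0\cdots u_{2N+3}=pq$ and all $|u_r|<1$, then

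$$
\int_{\mathbb T^N}\prod_{i,r}\Gamma(u_rz_i^\pm)\,V(z)\,\Delta(z)\,dz=\frac{2^NN!}{(p;p)_\infty^N(q;q)_\infty^N}\prod_{r<r'}\Gamma(u_ru_{r'}).\tag{A.2}
$$

## References

- [AN] F. Atai and M. Noumi, *Eigenfunctions of the van Diejen model generated by gauge and integral transformations*, arXiv:2203.00498.
- [ARW] S. P. Albion, E. M. Rains and S. O. Warnaar, *Elliptic $A_n$ Selberg integrals*, arXiv:2306.02442.
- [DG] C. Dunkl and S. Griffeth, *Generalized Jack polynomials and the representation theory of rational Cherednik algebras*, arXiv:1002.4607.
- [KH] Y. Komori and K. Hikami, *Quantum integrability of the generalized elliptic Ruijsenaars models*, J. Phys. A 30 (1997), 4341–4364.
- [KNS] Y. Komori, M. Noumi and J. Shiraishi, *Kernel functions for difference operators of Ruijsenaars type and their applications*, SIGMA 5 (2009), 054.
- [Ra1] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010), 169–243.
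- [Ra2] E. M. Rains, *Multivariate quadratic transformations and the interpolation kernel*, SIGMA 14 (2018), 019.
- [Ra3] E. M. Rains, *Elliptic double affine Hecke algebras*, SIGMA 16 (2020), 111.
- [Ru] S. N. M. Ruijsenaars, *Hilbert–Schmidt operators vs. integrable systems of elliptic Calogero–Moser type. I. The eigenfunction identities*, Comm. Math. Phys. 286 (2009), 629–657.
- [vD] J. F. van Diejen, *Integrability of difference Calogero–Moser systems*, J. Math. Phys. 35 (1994), 2983–3004.
- [vdB] F. J. van de Bult, *An elliptic hypergeometric beta integral transformation*, arXiv:0912.3812.
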